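\documentclass{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title{Existence of RD-composition series over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couchot proved that the finitely generated modules over a commutative ring $R$ have RD-composition series with indecomposable cyclic factors, unique up to isomorphism, exactly when $R$ is a B\'ezout CF-ring. We study existence without assuming uniqueness. We characterize all rings over which such series exist with pairwise comparable or comaximal annihilators: they are the B\'ezout rings with Noetherian maximal spectrum for which $R^2$ satisfies an avoidance condition, and it suffices to test modules with two generators. The proviso on the annihilators is superfluous if $R$ is reduced, of finite Krull dimension, or countable. We also determine the countable rings whose finitely generated modules have RD-composition series with cyclic factors, and we answer five questions of Couchot.
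\end{abstract}
\maketitle

\bigskip
We are concerned with three conditions on a commutative ring $R$, each stronger than the one before. They ask that every finitely generated $R$-module have a finite chain of RD-submodules
\begin{enumerate}
\item[(A)] with cyclic factors;
\item[(B)] with indecomposable cyclic factors;
\item[(C)] with indecomposable cyclic factors whose annihilators are pairwise comparable or comaximal.
\end{enumerate}

Such chains were shown to exist, and to be unique up to isomorphism, by L.~Salce and P.~Zanardo \cite{SaZa} over valuation rings and by C.~Naud\'e \cite{Nau} over h-local B\'ezout domains. The main theorem of F.~Couchot \cite[Theorem 2.1]{Cou} says that (B) holds, with uniqueness, if and only if $R$ is a B\'ezout ring and a CF-ring in the sense of \cite{ShWi}. He also proved (C) for the larger class of B\'ezout semi-CF-rings, and he showed that (A) forces $R$ to be an elementary divisor ring. We know of no earlier characterization of (A), (B) or (C).

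In section~\ref{S:pre}, we show that (B) amounts to (A) together with the condition that $\Max R$ be a Noetherian space. It follows that a ring satisfying (B) has finitely many minimal primes, and that the length of a chain as in (B) depends only on the module. This answers Questions (2) and (3) of \cite[Section 2]{Cou} affirmatively.

Section~\ref{S:ind} contains the main results. Theorem~\ref{T:main} characterizes (C) for arbitrary rings and reduces it to modules with two generators. Theorem~\ref{T:B} characterizes (B) for a class of rings which includes all reduced rings and all rings of finite Krull dimension. Its criterion concerns a set $X(Q)$ of maximal ideals attached to each prime $Q$. These sets have at most one element over a B\'ezout CF-ring and are finite over a B\'ezout semi-CF-ring. The exact requirement is that $R^2$ cannot be covered by choosing one line modulo each member of $X(Q)$. This requirement cannot be read off from the spectrum or from the group of divisibility.

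In section~\ref{S:cou}, we characterize (A), (B) and (C) explicitly for countable rings. In particular the ring of all algebraic integers fails (A), so the converse asked for after \cite[Proposition 1.1]{Cou} is false.

In section~\ref{S:gol}, we give negative answers to the two questions of \cite{Cou} on the Goldie dimension.

Two cases are left open. We do not know whether (B) implies (C) for uncountable rings whose nilradical fails the hypothesis of Theorem~\ref{T:B}, and we do not characterize (A) for uncountable rings with non-Noetherian maximal spectrum.

\section{Preliminaries}
\label{S:pre}

Rings are commutative with identity. A \textit{valuation ring} is a ring whose ideals form a chain; it may have zero-divisors. A ring is \textit{arithmetic} if its localizations at primes are valuation rings, and \textit{B\'ezout} if its finitely generated ideals are principal. B\'ezout rings are arithmetic. In an arithmetic ring, two primes are comparable or comaximal. In a valuation ring,
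\begin{equation}\label{E:div}
\p=s\p\quad\text{whenever $\p$ is prime and $s\notin\p$.}
\end{equation}
Moreover, over a valuation ring, a finitely generated submodule of a module with $n$ generators can be generated by $n$ elements, as one sees by triangularizing a matrix. Over a B\'ezout domain, finitely generated torsion-free modules are free.

A submodule $N$ of $M$ is an \textit{RD-submodule} if $N\cap rM=rN$ for all $r\in R$. This is a local property. If $N$ is an RD-submodule of $M$ and $N'/N$ is one of $M/N$, then $N'$ is one of $M$. Over an arithmetic ring the RD-submodules are the pure submodules \cite{War1,War2}, and we then call them \textit{pure}.

By a \textit{series} of $M$ we always mean a chain $0=M_0\subset M_1\subset\dots\subset M_n=M$ of RD-submodules with nonzero cyclic factors. Its \textit{annihilators} are the ideals $A_i=\ann(M_i/M_{i-1})$. As in \cite{Cou}, we call the sequence $(A_i)$ \textit{almost totally ordered} if any two of its terms are comparable or comaximal. Two series are \textit{isomorphic} if their annihilators agree up to order. We use the same letter for an element and for its image in a quotient or a localization.

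Let $M$ be a finitely generated module over a valuation ring $V$ with maximal ideal $P$. For $r\in V$ we put
\[d_r(M)=\dim_{V/P}(rM/rPM),\]
the minimal number of generators of $rM$. Clearly $d_{sr}(M)\leq d_r(M)$. The second part of the next lemma is a form of the uniqueness theorem of \cite{SaZa}; see also \cite{FuSa}.

\begin{lemma}\label{L:loc}
Let $V$, $P$ and $M$ be as above.
\begin{enumerate}
\item A submodule $Vx$ is pure if and only if $rx\in rPM$ implies $rx=0$, for all $r\in V$. In particular, if $Vx$ is pure and nonzero, then $x\notin PM$.
\item If $M$ has a series with annihilators $A_i$, then $d_r(M)$ is the number of indices $i$ such that $r\notin A_i$.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
Observe that $PM=\bigcup_{p\in P}pM$.

(1) If $Vx$ is pure and $rx\in rpM$ with $p\in P$, then $rx\in pVrx$, whence $rx=0$. Conversely, assume the condition and let $rx\in sM$. Either $r\in Vs$, or $s\in rP$ and then $rx=0$. In both cases $rx\in sVx$.

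(2) If $N$ is pure in $M$, then $0\to rN\to rM\to r(M/N)\to0$ is exact and $rN\cap rPM=rPN$. Hence $d_r$ is additive along a series. Finally, $d_r(V/A)$ is $1$ if $r\notin A$ and $0$ otherwise. \qed

\begin{lemma}\label{L:noe}
Let $R$ be a ring.
\begin{enumerate}
\item If every factor ring of $R$ has only finitely many idempotents, then $\Max R$ is Noetherian.
\item If $R$ is arithmetic and $\Max R$ is Noetherian, then every factor ring of $R$ is a finite product of rings with a unique minimal prime. Consequently, every module is generated by elements whose annihilators have prime radical.
\item If $R$ is B\'ezout and $\Max R$ is Noetherian, then every ideal $I$ contains an element which lies in the same maximal ideals as $I$.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
(1) Let $Z_1\supsetneq Z_2\supsetneq\cdots$ be closed subsets of $\Max R$, defined by ideals $I_n$, and choose $P_n\in Z_n\setminus Z_{n+1}$. There is $e_n\in P_1\cdots P_{n-1}I_{n+1}$ with $e_n\equiv1\bmod P_n$. Since $e_n\in P_m$ for all $m\neq n$, the $e_n$ are distinct idempotents of $R/\bigcap_nP_n$.

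(2) It is enough to treat $R$ itself. The space $\Max R$ has finitely many irreducible components, and the members of one component intersect in a prime ideal. As every maximal ideal contains exactly one minimal prime, there are finitely many minimal primes. They are pairwise comaximal, and idempotents lift modulo the nilradical. For the last assertion, decompose each $Rc\simeq R/\ann(c)$.

(3) By the descending chain condition, some finitely generated subideal of $I$ defines the same closed set as $I$. \qed

\bigskip
The first assertion below is a two-generator version of part of \cite[Proposition 1.1]{Cou}. As there, we use the module of Warfield \cite{War2}.

\begin{proposition}\label{P:bez}
Suppose that every $R$-module with two generators has a series. Then $R$ is B\'ezout, and the following conditions are equivalent:
\begin{enumerate}
\item Every cyclic module has a series with indecomposable factors.
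\item $\Max R$ is Noetherian.
\item Every series can be refined to a series with indecomposable factors.
\end{enumerate}
In particular, a ring satisfies \textnormal{(B)} if and only if it satisfies \textnormal{(A)} and its maximal spectrum is Noetherian. Such a ring has finitely many minimal primes.
\end{proposition}
\textbf{Proof.}
We first show that $R$ is arithmetic. The hypothesis passes to localizations and factor rings. So suppose that $R$ is local, with maximal ideal $P$, and that $Ra$ and $Rb$ are incomparable. After factoring out $Pa+Pb$, the elements $a,b$ are killed by $P$ and linearly independent over $R/P$. Take a series of $M=R^2/R(a,b)$, and let $M_j=M_{j-1}+Rx$ be its first term not contained in $PM$. A change of basis of $R^2$ replaces $a,b$ with another basis of $Ra+Rb$, so we may assume that $x=(1,0)$. Then $ax\in M_j\cap bM=bM_j=Rbx$, because $bM_{j-1}\subseteq bPM=0$. Thus $(a-cb,0)\in R(a,b)$ for some $c$. This forces $a=cb$, a contradiction.

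Now let $M$ be a cyclic module or an ideal with two generators, and take a series of $M$. Since $M$ is locally cyclic, Lemma~\ref{L:loc}(2) with $r=1$ shows that the annihilators $A_i$ are pairwise comaximal. Their product kills $M$, so the Chinese remainder theorem gives $M\simeq\bigoplus_iR/A_i\simeq R/\bigcap_iA_i$. Hence $R$ is B\'ezout. Taking $M=R/I$, we also get $(1)\Rightarrow(2)$ from Lemma~\ref{L:noe}(1). Lemma~\ref{L:noe}(2) gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is trivial. \qed

\bigskip
The next result extends the uniqueness statements of \cite[Propositions 2.3 and 2.4]{Cou} to all rings satisfying (B).

\begin{proposition}\label{P:JH}
Let $R$ be arithmetic with $\Max R$ Noetherian. Two series of a module $M$ with indecomposable factors have the same length, and the radicals of their annihilators agree up to order. If both annihilator sequences are almost totally ordered, the two series are isomorphic.
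\end{proposition}
\textbf{Proof.}
By Lemma~\ref{L:noe}(2), each $\rad A_i$ is prime. For every prime $\p$, the number of $i$ with $\rad A_i\subseteq\p$ is $d_1(M_\p)$. By induction in the finite ordered set of primes occurring in either series, each prime occurs equally often in both.

In the almost totally ordered case, the $A_i$ with a given radical $\p$ form a chain. If $P\supseteq\p$ is maximal, Lemma~\ref{L:loc}(2) determines, with multiplicities, the proper ideals $(A_i)_P$, and so those with radical $\p_P$. It therefore determines the localization at $P$ of the $k$-th smallest member of the chain. If $P\not\supseteq\p$, this localization is $R_P$. So the chain depends only on $M$. \qed

\begin{lemma}\label{L:test}
Let $R$ be arithmetic, $Q$ a prime ideal and $K$ a submodule of $QR^2$. Suppose that $M=R^2/K$ has a series. Then exactly two of its annihilators are contained in $Q$, and the others are comaximal with $Q$. Moreover, there is $x\in R^2$ such that, for every maximal ideal $P\supseteq Q$, we have $x\notin PR^2$ and $R_Px$ is pure in $M_P$.
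\end{lemma}
\textbf{Proof.}
We have $d_1(M_\p)=2$ for every prime $\p\supseteq Q$, which gives the first assertion. Let $j$ be the first index with $A_j\subseteq Q$, and let $x$ generate $M_j/M_{j-1}$. Then $R_Px=(M_j)_P$ is pure and nonzero, and Lemma~\ref{L:loc}(1) applies. \qed

\section{Series with indecomposable factors}
\label{S:ind}

Let $R$ be a B\'ezout ring. For a prime $\p$, let $k(\p)$ be the field of fractions of $R/\p$. If $W$ is a subspace of $k(\p)^m$, then $W\cap(R/\p)^m$ is a direct summand of $(R/\p)^m$. For a prime $\q\supseteq\p$, the image of this summand spans a subspace $W|_\q$ of $k(\q)^m$. This operation is transitive, and it preserves dimensions and inclusions.

Let $Z$ be a set of primes which contains every prime containing one of its members, for instance a support or a set of maximal ideals. A \textit{line over $Z$} is a family of one-dimensional subspaces $L_\p\subset k(\p)^2$, $\p\in Z$, such that $L_\q=L_\p|_\q$ whenever $\p\subseteq\q$. We say that $Z$ is \textit{avoidable} if, for every line over $Z$, there is $x\in R^2$ with $x\notin L_\p$ for all $\p\in Z$. It suffices to check the last condition at maximal ideals. For $Z\subseteq V(I)$ the notion is the same over $R$ and over $R/I$, and over a finite product it can be checked on each factor.

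For a set $X$ of maximal ideals, no compatibility is involved. Thus $X$ is avoidable if and only if, given $a_P,b_P\in R$ not both in $P$ for each $P\in X$, there are $r,s\in R$ such that
\[ra_P+sb_P\notin P\quad\text{for all }P\in X.\]
Equivalently, $R^2$ is not a union of submodules $H_P$, $P\in X$, with $R^2/H_P\simeq R/P$. (For coverings of modules by submodules in general, see \cite{KhTi}.) Subsets of such an $X$ are again avoidable, and finite sets of maximal ideals are avoidable by the Chinese remainder theorem.

For a prime ideal $Q$ we put
\[X(Q)=\{P\in\Max R\mid Q\subseteq P,\ Q_P\neq0\}.\]
If $Q$ is not minimal, this is the set of all maximal ideals containing $Q$. Our two main theorems follow.

\begin{theorem}\label{T:main}
For any ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ satisfies \textnormal{(C)}.
\item Every module with two generators has a series with indecomposable factors and an almost totally ordered annihilator sequence.
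\item $R$ is B\'ezout, $\Max R$ is Noetherian, and $\Supp(J/I)$ is avoidable for all ideals $I\subseteq J\subseteq\rad I$.
\end{enumerate}
When they hold, the series in \textnormal{(C)} is unique up to isomorphism, and every finitely generated module also has a series with $A_1\subseteq\dots\subseteq A_n$.
\end{theorem}

\begin{theorem}\label{T:B}
Let $R$ be a ring with nilradical $N$. Consider the conditions:
\begin{enumerate}
\item $R$ satisfies \textnormal{(C)}.
\item $R$ satisfies \textnormal{(B)}.
\item Every module with two generators has a series with indecomposable factors.
\item $R$ is B\'ezout, $\Max R$ is Noetherian, and $X(Q)$ is avoidable for every prime $Q$.
\end{enumerate}
Then $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$, and $(3)$ implies $(4)$ except possibly for minimal primes $Q$. All four conditions are equivalent if each member of $\Supp N$ contains a minimal member of $\Supp N$. This is the case if $R$ is reduced, if $N$ is finitely generated, or if $R$ has the descending chain condition on primes.
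\end{theorem}

We begin with the construction of series. Let $Z$ be as above. Call two members of $Z$ equivalent if their intersection contains a member of $Z$. This is an equivalence relation, because the primes inside a given prime form a chain. We call its classes the \textit{components} of $Z$. If $\p_0$ lies in a component $C$, every member of $C$ contains a member of the chain $\{\p\in C\mid\p\subseteq\p_0\}$. Hence a compatible family of subspaces on this chain extends uniquely to $C$.

\begin{lemma}\label{L:avoid}
Let $D$ be a B\'ezout domain and $m\geq1$. For each prime $\p$, let $W_\p$ be a proper subspace of $k(\p)^m$. Assume that $W_\p|_\q\subseteq W_\q$ whenever $\p\subseteq\q$, and that $Z_d=\{\p\mid\dim W_\p\geq d\}$ is avoidable for each $d\geq1$. Then there is $x\in D^m$ such that $x\notin W_\p$ for all $\p$.
\end{lemma}
\textbf{Proof.}
We induct on $m$. If $Z_1$ is empty, as it is for $m=1$, any basis vector will do. So let $Z_1\neq\emptyset$, and let $\epsilon_1,\dots,\epsilon_m$ be the coordinate forms.

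First we find one-dimensional subspaces $L_\p\subseteq W_\p$, $\p\in Z_1$, with $L_\p|_\q=L_\q$. In a component $C$ of $Z_1$, choose $\p_0$ such that $d=\dim W_{\p_0}$ is minimal. Choose $d-1$ coordinate forms which are independent on $W_{\p_0}$. For $\p\in C$ with $\p\subseteq\p_0$ we have $W_\p|_{\p_0}=W_{\p_0}$, so these forms are independent on $W_\p$. Let $L_\p$ be their common kernel in $W_\p$. This family is compatible, and we extend it to $C$.

Next we construct linear forms $\varphi_j$ on $D^m$ such that $\varphi_j(L_\p)\neq0$ whenever one of $\epsilon_1,\dots,\epsilon_j$ is nonzero on $L_\p$. Take $\varphi_1=\epsilon_1$. Given $\varphi_j$, let $\pi=(\varphi_j,\epsilon_{j+1}):D^m\to D^2$. If $\p\subseteq\q$ are in $Z_1$ and $\pi L_\q\neq0$, then $\pi L_\p\neq0$ and $(\pi L_\p)|_\q=\pi L_\q$. Hence the nonzero spaces $\pi L_\p$ extend to a line over $Z_1$; on a component where they all vanish, use a constant line. If $y\in D^2$ avoids this line, we can take $\varphi_{j+1}(z)=\det(y,\pi z)$.

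The form $\varphi_m$ vanishes on no $L_\p$. After dividing by a greatest common divisor of its coefficients, we may assume that it is surjective. Its kernel $F$ is a free summand of rank $m-1$. The spaces $W_\p\cap(F\otimes k(\p))$ have dimension $\max(\dim W_\p-1,0)$, so they satisfy the hypotheses of the lemma in $F$. By induction we find $x$ in $F$. \qed

\begin{proposition}\label{P:elt}
Suppose that $R$ satisfies condition $(3)$ of Theorem~\ref{T:main}. Then every nonzero finitely generated module $M$ contains an element $x$ such that $Rx$ is pure and $\ann(x)=\ann(M)$.
\end{proposition}
\textbf{Proof.}
The hypothesis passes to factor rings. By Lemma~\ref{L:noe}(2), we may assume that $M$ is faithful and that $R$ has a unique minimal prime $Q$. Let $D=R/Q$. The quotient of $M/QM$ by its torsion submodule is free of rank $m=d_1(M_Q)\geq1$, which gives a surjection $\pi:M\to D^m$.

For a prime $\p$ and $0\neq r\in R_\p$, the submodule $\{y\in M_\p\mid ry\in r\p M_\p\}$ contains $\p M_\p$ and has codimension $d_r(M_\p)\geq1$. These submodules form a chain. Their union $U_\p$ therefore has codimension $\min_{r\neq0}d_r(M_\p)\geq 1$. If $\pi(y)=0$, then $sy\in QM$ for some $s\notin Q$. By \eqref{E:div}, $sy\in s\p M_\p$, so $y\in U_\p$. Hence $U_\p$ is the inverse image of a proper subspace $W_\p$ of $k(\p)^m$. We check the hypotheses of Lemma~\ref{L:avoid}.

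Let $\p\subseteq\q$, and let $y\in M$ have its image in $U_\p$. There are $r\in R$, nonzero in $R_\p$, and $s\notin\p$ such that $sry\in r\p M$. By \eqref{E:div}, $sry\in sr\q M_\q$, and $sr\neq0$ in $R_\q$. So $y\in U_\q$, which proves $W_\p|_\q\subseteq W_\q$.

For $1\leq i\leq m$, consider the ideal
\[B_i=\{r\in R\mid d_r(M_P)<i\text{ for all }P\in\Max R\}.\]
It is contained in $Q$, since $d_r(M_Q)=m$ for $r\notin Q$. If $(B_i)_\p\neq0$, then $W_\p$ has codimension less than $i$. Conversely, let $r\in R$ be nonzero in $R_\p$ with $d_r(M_\p)<i$. For some $s\notin\p$, the module $srM$ lies in a submodule of $M$ with fewer than $i$ generators. Then $sr\in B_i$, and $(B_i)_\p\neq0$. Thus $Z_d=\Supp B_{m-d+1}$ for $1\leq d\leq m$, and this set is avoidable.

Lemma~\ref{L:avoid} now gives $x\in M$ lying in no $U_\p$. For each maximal ideal $P$ and $0\neq r\in R_P$ we have $rx\notin rPM_P$. So $\ann(x)=0$, and $Rx$ is pure by Lemma~\ref{L:loc}(1). \qed

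\bigskip
\textbf{Proof of Theorem~\ref{T:main}.}
$(3)\Rightarrow(1)$. Let $M$ and $x$ be as in Proposition~\ref{P:elt}. Passing from $M$ to $M/Rx$ lowers $d_1(M_P)$ by one at every $P\in\Supp M$. Induction on $\max_Pd_1(M_P)$ yields a series with $A_1\subseteq\dots\subseteq A_n$. Refine it by decomposing each ring $R/A_i$ into indecomposable factors $R/A_{i,t}$. For fixed $i$, the $A_{i,t}$ are pairwise comaximal. For $i<j$, the ring $R/A_{j,s}$ is an indecomposable quotient of $R/A_i$. So $A_{j,s}$ contains one of the $A_{i,t}$ and is comaximal with the others. This proves (C), and uniqueness follows from Proposition~\ref{P:JH}.

$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. By Proposition~\ref{P:bez}, $R$ is B\'ezout and $\Max R$ is Noetherian. Passing to the indecomposable factors of $R/I$, we may assume that $I=0$, that $R$ has a unique minimal prime $Q$, and that $J\subseteq Q$. Let $L$ be a line over $Z=\Supp J$. Let $S$ be the set of $c\in J$ such that $\p_c=\rad\ann(c)$ is prime; it generates $J$. For $c\in S$, let $C$ be the component of $Z$ containing $\p_c$. We choose $u_c\in R^2$ as follows.
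\begin{itemize}
\item If $C$ has a least member $\p$, then $u_c$ lifts a generator of $L_\p\cap(R/\p)^2$. We use the same vector for all $c$ belonging to $C$.
\item Otherwise we choose $\q_c\in C$ with $\q_c\subsetneq\p_c$, and $u_c$ lifts a generator of $L_{\q_c}\cap(R/\q_c)^2$.
\end{itemize}
In both cases $u_c$ spans $L_P$ for every maximal ideal $P$ with $c\neq0$ in $R_P$. Put $K=\sum_{c\in S}Rcu_c$ and $M=R^2/K$.

We claim that, for each maximal ideal $P$, the modules $R_Pcu_c$ form a chain. Let $c,c'\in S$ be nonzero in $R_P$, with $c\in R_Pc'$. They belong to the same component, and in the first case the claim is clear. In the second case, the ideal $\ann(c)_P$ is not contained in $(\q_c)_P$, so it contains it. Likewise $\q_{c'}$ kills $c'$ in $R_P$, hence also $c$. Modulo the larger of $\q_c$ and $\q_{c'}$, the vectors $u_c$ and $u_{c'}$ differ by a unit. Hence $cu_c\in R_Pc'u_{c'}$, as claimed.

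It follows that $M$ is faithful. Indeed, if $K_P\neq0$ and $rR_P^2\subseteq K_P$, then $rR_P^2\subseteq R_Pu_c$ for a single $u_c\notin PR^2$, and so $r=0$ in $R_P$.

Take a series of $M$ as in (2). By Lemma~\ref{L:test} it has length two, and its annihilators lie in $Q$, so they are comparable. The smaller one kills $M$ by Lemma~\ref{L:loc}(2), and hence is zero. Thus either $M_1\simeq R$, or $M/M_1\simeq R$ and the series splits. In both cases there is $x\in R^2$ generating a pure submodule of $M$ isomorphic to $R$.

Suppose that $x\in L_P$ for some maximal ideal $P\in Z$. Choose $c\in S$ nonzero in $R_P$. Then $x\in Ru_c+PR^2$, so $cx\in cPM$. By Lemma~\ref{L:loc}(1), $cx=0$ in $M_P$, a contradiction. So $x$ avoids $L$. \qed

\bigskip
Without the order condition, the first term of a series may follow the given line at some maximal ideals. The next proof excludes this by tying each maximal ideal to a second one.

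\begin{proposition}\label{P:link}
Suppose that $\Max R$ is Noetherian and that every module with two generators has a series. Let $Q$ be a prime containing an ideal $I$ such that $I_P$ is a nonzero principal ideal for every $P\in X(Q)$. Then $X(Q)$ is avoidable.
\end{proposition}
\textbf{Proof.}
The ring $R$ is B\'ezout, and we may assume that $X=X(Q)$ has at least two members. For $P\in X$, let $S_P$ be the set of elements which lie in $P$ and in no other maximal ideal. It is multiplicatively closed, disjoint from $Q$, and nonempty by Lemma~\ref{L:noe}(3). In particular, its elements are nonzero in $R_P$. Put
\[\p_P=\{r\in R\mid r\in bR_P\text{ for all }b\in S_P\}.\]
Then $Q\subseteq\p_P\subseteq P$. Also $\p_P\cap S_P=\emptyset$, since $b\notin b^2R_P$ for $b\in S_P$. The ideal $\p_P$ is prime: if $y\notin bR_P$ and $z\notin b'R_P$, then $0\neq bb'\in yzPR_P$, so $yz\notin bb'R_P$.

We claim that $\p_P$ lies in some $P'\in X$ different from $P$. This is clear if $\p_P=Q$. Otherwise, Lemma~\ref{L:noe}(3) gives a maximal ideal $P'\neq P$ containing $\p_P$. Take $s\in\p_P\setminus Q$. By \eqref{E:div}, there is $c\in Q_P$ with $sc\neq0$. The annihilator of $c$ in $R_P$ lies in $sR_P$, so $c$ is nonzero in $R_{\p_P}$. Hence $Q_{P'}\neq0$, and $P'\in X$. We fix such a $P'$ for each $P$.

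Let $c_P\in I$ generate $I_P$. For $b\in S_P$, a local check shows that $c_P\in Rb$. Write $c_P=bc_{P,b}$. Then $c_{P,b}\in Q$, and $c_{P,b}$ belongs to $I$ locally at every maximal ideal other than $P$. Since $bc_{P,b}\neq0$ in $R_P$, the annihilator of $c_{P,b}$ in $R_P$ lies in $bR_P$. Therefore, for $t\in R_P$,
\begin{equation}\label{E:col}
tc_{P,b}\in I_P\ \Longrightarrow\ t\in bR_P.
\end{equation}

Let $L$ be a line over $X$. Choose $a_P\in S_P$, and vectors $w_P,v_P\in R^2$ such that $w_P$ spans $L_P$ and $v_P\notin L_P$. As $a_P$ and $a_{P'}$ are comaximal, there is $u_P\in R^2$ with
\[u_P\equiv w_P\bmod a_P^2,\qquad u_P\equiv w_{P'}+a_{P'}v_{P'}\bmod a_{P'}^2.\]
Put
\[K=IR^2+\sum_{P\in X,\ b\in S_P}Rc_{P,b}u_P,\qquad M=R^2/K,\]
and let $x$ be given by Lemma~\ref{L:test}. For $P\in X$ we have
\begin{equation}\label{E:det}
\det(x,u_P)\in P\ \Longrightarrow\ \det(x,u_P)\in\p_P.
\end{equation}
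Indeed, if $\det(x,u_P)\in P$, then $x\in Ru_P+PR^2$, so $c_{P,b}x\in c_{P,b}PM$. By purity, $c_{P,b}x$ lies in $K_P\subseteq I_PR_P^2+R_Pu_P$. Hence $c_{P,b}\det(x,u_P)\in I_P$ for all $b\in S_P$, and \eqref{E:col} applies.

Suppose that $x\in L_P$ for some $P\in X$. Put $V=R_{P'}$ and $a=a_{P'}$. Since $a\notin P$, we have $\p_PV\subseteq a^2V$. So $\det(x,u_P)\in a^2V$ by \eqref{E:det}. Both $x$ and $u_P$ are unimodular over $V$, whence $x\equiv\varepsilon u_P\bmod a^2$ for a unit $\varepsilon$ of $V$. Consequently
\[\det(x,u_{P'})\equiv\varepsilon a\det(v_{P'},w_{P'})\bmod a^2,\]
and $\det(x,u_{P'})$ generates $aV$. Now \eqref{E:det}, applied to $P'$, gives $a\in\p_{P'}$. This contradicts $a\in S_{P'}$. So $x$ avoids $L$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:B}.}
Assume (4), and let $I\subseteq J\subseteq\rad I$. Each maximal ideal in $\Supp(J/I)$ belongs to $X(Q)$ for some prime $Q$ minimal over $I$. These primes are finite in number and pairwise comaximal. Given a line over $\Supp(J/I)$, we avoid it at the maximal ideals over each $Q$ separately, and combine the vectors by the Chinese remainder theorem. So (1) follows from Theorem~\ref{T:main}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are trivial.

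Assume (3). By Proposition~\ref{P:bez}, $R$ is B\'ezout and $\Max R$ is Noetherian. If $Q$ properly contains a prime $Q_0$, apply Proposition~\ref{P:link} with $I=Rc$, where $c\in Q\setminus Q_0$.

Finally, let $Q$ be minimal, and assume the hypothesis on $\Supp N$. The minimal members $\p_\lambda$ of $\Supp N$ are pairwise comaximal. By Lemma~\ref{L:noe}(2), there is $c_\lambda\in N$, nonzero in $R_{\p_\lambda}$, whose annihilator has prime radical. By minimality, this radical is $\p_\lambda$. Every $P\in X(Q)$ lies in $\Supp N$, so it contains exactly one $\p_\lambda$. Hence Proposition~\ref{P:link} applies to $I=\sum_\lambda Rc_\lambda$. \qed

\bigskip
The avoidance condition can hold for infinite sets, and it depends on more than ideal-theoretic data. The following rings are modelled on an example of Henriksen \cite{Hen}.

\begin{example}\label{E:two}
\textnormal{Let $k$ be $\mathbb Q$ or $\mathbb C$, and let $D$ be the ring of rational functions in $k(t)$ with no pole in $\mathbb N$. It is a principal ideal domain with maximal ideals $(t-n)D$, $n\in\mathbb N$. Put $Q=Yk(t)[[Y]]$ and $R=D+Q$. Each nonzero element of $R$ is a unit times $fY^n$, with $f\in k(t)$ and with $f\in D$ if $n=0$. It follows that $R$ is a B\'ezout domain whose primes are $0$, $Q$ and the ideals $(t-n)R$. The two choices of $k$ give homeomorphic spectra and isomorphic ordered groups of divisibility. The space $\Max R$ is Noetherian, and only $X(Q)=\Max R$ has to be examined.}

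\textnormal{If $k=\mathbb C$, each $L_P$ contains at most one of the uncountably many vectors $(1,\lambda)$, $\lambda\in\mathbb C$. So $R$ satisfies (C), although it is not a semi-CF-ring. If $k=\mathbb Q$, we enumerate $D^2$ and choose the line at $(t-n)R$ through the $n$-th vector. So $X(Q)$ is not avoidable, and $R$ fails even (A), by Theorem~\ref{T:B} and Proposition~\ref{P:bez}.}
\end{example}

\section{Countable rings}
\label{S:cou}

A domain is \textit{h-semilocal} if each nonzero element lies in only finitely many maximal ideals. Shores and Wiegand \cite{ShWi2} showed that a countable ring whose finitely generated modules are direct sums of cyclic modules is a principal ideal ring. Here is the corresponding result for series.

\begin{theorem}\label{T:cou}
For a countable ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ satisfies \textnormal{(A)}.
\item Every module with two generators has a series.
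\item $R$ is B\'ezout, the support of its nilradical contains only finitely many maximal ideals, and there are minimal primes $Q_1,\dots,Q_k$ $(k\geq0)$ such that each $R/Q_i$ is h-semilocal and $R_P$ is a field for every maximal ideal $P$ containing no $Q_i$.
\end{enumerate}
\end{theorem}

We say that a sequence $(P_n)$ of primes \textit{converges} if each element of $R$ lies in finitely many or in almost all of the $P_n$. The elements of the second kind then form a prime ideal $P^*$, the \textit{limit}. If $R$ is countable, every sequence has a convergent subsequence, by a diagonal argument.

\begin{lemma}\label{L:diag}
Let $R$ be a countable B\'ezout ring. Suppose that there are elements $b_n$ and maximal ideals $P_n$, $n\geq1$, such that $b_nP_nR_{P_n}\neq0$, and $b_n=0$ in $R_{P_m}$ for all $m>n$. Then some module with two generators has no series.
\end{lemma}
\textbf{Proof.}
We may assume that $(P_n)$ has a limit $P^*$. Let $c_0=0$, and let $c_n$ generate $Rb_1+\dots+Rb_n$. Let $(x_n)$ be a sequence in which each vector of $R^2$ occurs infinitely often. Starting with $u_0=0$, we construct $u_n\in R^2$ such that $c_{n-1}u_n=c_{n-1}u_{n-1}$ and, when $x_n\notin P_nR^2$,
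\[u_n\equiv x_n\bmod P_n,\qquad c_n\det(x_n,u_n)\neq0\text{ in }R_{P_n}.\]
If $x_n\in P_nR^2$, take $u_n=u_{n-1}$. Otherwise, choose $t\in\ann(c_{n-1})\setminus P_n$, and $u\in u_{n-1}+tR^2$ congruent to $x_n$ modulo $P_n$. Choose also $a\in P_n$ with $ac_n\neq0$ in $R_{P_n}$, and $v\in R^2$ with $\det(x_n,v)\notin P_n$. One of $u$ and $u+tav$ can serve as $u_n$.

We have $c_nu_m=c_nu_n$ for $m\geq n$, so the modules $Rc_nu_n$ increase. Let $K$ be their union and $M=R^2/K$. If $x_n\notin P_nR^2$, then $c_nx_n\in c_nP_nM$. But $c_nx_n\neq0$ in $M_{P_n}$, for otherwise $c_nx_n\in R_{P_n}u_m$ for some $m\geq n$, and then $c_n\det(x_n,u_n)=c_n\det(x_n,u_m)=0$ in $R_{P_n}$. So $R_{P_n}x_n$ is not pure in $M_{P_n}$.

Suppose that $M$ has a series. Since $K$ is an increasing union of cyclic modules, $M_{P^*}\neq0$. Let $M_j=M_{j-1}+Rx$ be the first term which is nonzero at $P^*$. Then $x\notin P^*R^2$ by Lemma~\ref{L:loc}(1), and $M_{j-1}$ is killed by an element outside $P^*$. So, for almost all $n$, we have $x\notin P_nR^2$ and $R_{P_n}x=(M_j)_{P_n}$ is pure. This is impossible, because $x=x_n$ infinitely often. \qed

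\bigskip
\textbf{Proof of Theorem~\ref{T:cou}.}
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. The ring $R$ is B\'ezout, and no factor ring of $R$ satisfies the hypothesis of Lemma~\ref{L:diag}.

Suppose that there are maximal ideals $P_n$, lying over distinct minimal primes, such that no $R_{P_n}$ is a field. We may assume that they have a limit $P^*$ and, after discarding at most one of them, that no $P_n\cap P^*$ contains a prime. Then there is $b_n\notin P_n$ which is killed by an element outside $P^*$. So $b_n=0$ in almost all $R_{P_m}$, and a subsequence satisfies the hypothesis of Lemma~\ref{L:diag}. Hence only finitely many minimal primes $Q_1,\dots,Q_k$ lie in maximal ideals $P$ for which $R_P$ is not a field.

Next suppose that the support of the nilradical $N$ contains infinitely many maximal ideals. Then it contains a convergent sequence of distinct maximal ideals $P_n$, all containing the same $Q_i$ and all different from their limit $P^*$. Choose $a_n\in P_n\setminus P^*$. Passing to a subsequence, we have $a_n\notin P_m$ for $m>n$. Since $a_n\notin Q_i$, \eqref{E:div} gives $N_{P_n}=a_nN_{P_n}$. There are two cases.

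If each element of $N$ is zero in almost all $R_{P_m}$, choose $b_n\in N$ with $a_nb_n\neq0$ in $R_{P_n}$. A subsequence again satisfies the hypothesis of Lemma~\ref{L:diag}.

Otherwise we may assume that some $c\in N$ is nonzero in every $R_{P_n}$. There are $b_n\in R$ and $t_n\notin P_n$ with $a_n^2b_n=t_nc$. Then $b_n\in cR_{P_m}$ for $m>n$. Moreover $a_nb_n\notin cR_{P_n}$, since $c\notin a_ncR_{P_n}$. So $R/Rc$ satisfies the hypothesis of Lemma~\ref{L:diag}.

Both cases are impossible, which proves the assertion on $N$. Now let $a\notin Q_i$, and apply this assertion to the ring $R/(Q_i+Ra^2)$. There $a$ is nilpotent, and it is nonzero at every maximal ideal. So this ring is semilocal, and $R/Q_i$ is h-semilocal.

$(3)\Rightarrow(1)$. Countability is not needed here. Let $I=\bigcap_iQ_i$ and $R'=(1+I)^{-1}R$. The maximal ideals of $R'$ come from the maximal ideals of $R$ which contain some $Q_i$. Its minimal primes are the $Q_iR'$, and $R'/Q_iR'=R/Q_i$. Hence $\Max R'$ is Noetherian and all the sets $X(Q)$ of $R'$ are finite. If $M$ is a finitely generated $R$-module, then $R'\otimes M$ has a series, by Theorem~\ref{T:B}. Choose $x_1,\dots,x_n\in M$ representing generators of its successive factors, and append a finite generating set of $M$. The initial segments of this list generate submodules which are pure at each maximal ideal containing some $Q_i$. They are also pure at the other maximal ideals $P$, since there $R_P$ is a field. Deleting repetitions, we get a series of $M$. \qed

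\begin{corollary}\label{C:cou}
The four conditions of Theorem~\ref{T:B} are equivalent for a countable ring $R$. They hold if and only if $R$ is B\'ezout, $\Max R$ is Noetherian, and every $X(Q)$ is finite. For a countable domain, each of \textnormal{(A)}, \textnormal{(B)} and \textnormal{(C)} holds if and only if the domain is B\'ezout and h-semilocal.
\end{corollary}
\textbf{Proof.}
Condition (3) of Theorem~\ref{T:cou} implies that every $X(Q)$ is finite, and finite sets are avoidable. An h-semilocal domain has a Noetherian maximal spectrum. Now apply Proposition~\ref{P:bez} and Theorems~\ref{T:B} and~\ref{T:cou}. \qed

\begin{example}
\textnormal{The ring of all algebraic integers is an elementary divisor domain (see, for instance, \cite[Sections 1 and 2]{Cou2}). It is countable, and $2$ lies in infinitely many of its maximal ideals. So it has a module with two generators which admits no RD-composition series with cyclic factors.}
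\end{example}

\section{Two questions on the Goldie dimension}
\label{S:gol}

We write $g(M)$ for the Goldie dimension of $M$. As in \cite[Example 2.9]{Cou}, we use trivial extensions. Let $D$ be a principal ideal domain with field of fractions $F\neq D$, let $E=F/D$, and let $R=D\ltimes E$. An ideal of $R$ is either contained in $E$ or generated by an element of $D$, because $E$ is divisible. Finitely generated submodules of $E$ are cyclic. So $R$ is a B\'ezout ring with unique minimal prime $E$, and $\Max R=\Max D$ is Noetherian.

Question (1) of \cite[Section 2]{Cou} asks whether (B) implies that $g(M)$ is finite for every finitely generated module $M$. It does not.

\begin{example}
\textnormal{Take for $D$ the ring of Example~\ref{E:two} with $k=\mathbb C$. The countable set $X(E)$ is avoidable by the argument given there, so $R$ satisfies (C) by Theorem~\ref{T:B}. But $E$ is the direct sum of infinitely many nonzero primary components, and so $g(R)$ is infinite.}
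\end{example}

Let $h(M)$ be the least value of $\sum_ig(M_i/M_{i-1})$ over all series of $M$ with indecomposable factors. Over a B\'ezout semi-CF-ring, in particular over a semilocal B\'ezout ring, $g(M)\leq h(M)$, with equality if $M$ is a direct sum of cyclic modules \cite[Proposition 3.7]{Cou}. The converse was left open there. It fails too.

\begin{example}
\textnormal{Let $D$ have exactly three maximal ideals. Let $P_1,P_2,P_3$ be the corresponding maximal ideals of $R$, and $E=E_1\oplus E_2\oplus E_3$ the primary decomposition. Put $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(1,1)$ and
\[M=R^2/(E_1u_1+E_2u_2+E_3u_3).\]
Any two of the $u_i$ form a basis of $R^2$. Hence $M_{P_i}\simeq R_{P_i}\oplus R_{P_i}/E_i$, and $Ru_1$ is locally a direct summand of $M$. The series $0\subset Ru_1\subset M$ has the indecomposable factors $R/E_1$ and $R/(E_2\oplus E_3)$. Their nilradicals $E_2\oplus E_3$ and $E_1$ are essential, so their Goldie dimensions are $2$ and $1$. Since $EM\simeq E$, we get $3\leq g(M)\leq h(M)\leq3$.}

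\textnormal{Suppose that $M$ is a direct sum of cyclic modules. By Lemma~\ref{L:test} there are exactly two nonzero summands $Rx$ and $Ry$, and the images of $x,y$ form a basis of $D^2$. By Lemma~\ref{L:loc}(2), for each $i$ some $z\in\{x,y\}$ is killed by $E_i$ in $M_{P_i}$. Then $E_i\det(z,u_i)=0$. As $E_i$ is a faithful $D$-module, the image of $z$ in $D^2$ is proportional to $u_i$. This cannot happen for all three indices. So $g(M)=h(M)$, but $M$ is not a direct sum of cyclic modules.}
\end{example}

\begin{thebibliography}{99}

\bibitem{Cou} F. Couchot, \textit{Modules with RD-composition series over a commutative ring}, Comm. Algebra 31 (2003), 3171--3194; arXiv:math/0409518.

\bibitem{Cou2} F. Couchot, \textit{Indecomposable modules and Gelfand rings}, Comm. Algebra 35 (2007), 231--241; arXiv:math/0510068.

\bibitem{FuSa} L. Fuchs and L. Salce, \textit{Modules over valuation domains}, Lecture Notes in Pure and Appl. Math. 97, Marcel Dekker, New York, 1985.

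\bibitem{Hen} M. Henriksen, \textit{Some remarks on elementary divisor rings II}, Michigan Math. J. 3 (1955--56), 159--163.

\bibitem{KhTi} A. Khare and A. Tikaradze, \textit{Covering modules by proper submodules}, arXiv:0906.1023.

\bibitem{Nau} C. Naud\'e, \textit{A note on polycyclic modules over B\'ezout domains}, Comm. Algebra 13 (1985), 2211--2217.

\bibitem{SaZa} L. Salce and P. Zanardo, \textit{Finitely generated modules over valuation rings}, Comm. Algebra 12 (1984), 1795--1812.

\bibitem{ShWi2} T. S. Shores and R. Wiegand, \textit{Decompositions of modules and matrices}, Bull. Amer. Math. Soc. 79 (1973), 1277--1280.

\bibitem{ShWi} T. S. Shores and R. Wiegand, \textit{Rings whose finitely generated modules are direct sums of cyclics}, J. Algebra 32 (1974), 152--172.

\bibitem{War1} R. B. Warfield, Jr., \textit{Purity and algebraic compactness for modules}, Pacific J. Math. 28 (1969), 699--719.

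\bibitem{War2} R. B. Warfield, Jr., \textit{Decomposability of finitely presented modules}, Proc. Amer. Math. Soc. 25 (1970), 167--172.

\end{thebibliography}

\end{document}
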